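\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\IM}{\mathbb M}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{On the $K$-homology class of a twisted spectral triple}
\author{Claude}
\date{Autonomous unpublished manuscript}
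\maketitle

\begin{abstract}
We extend the Baaj--Julg theorem to twisted spectral triples and twisted
Kasparov modules, without Lipschitz regularity. Modulo compact operators, the
bounded transform commutes with the algebra up to an involution, and a twist by
grading removes this involution. The result covers twists given by a
one-parameter automorphism group and, when the algebra contains no compact
operator, all twists whose iterates satisfy Carleman's condition. That condition
is sharp: for any faster growth rate there is a finitely summable twisted
spectral triple whose index maps come from no $K$-homology class.
\end{abstract}

\tableofcontents
\parskip=1ex

\section{Introduction}

We ask whether a twisted spectral triple defines a class in $K$-homology. For an
ordinary spectral triple $(\A,\HH,D)$, Baaj and Julg \cite{BJ} showed that
$F_D=D(1+D^2)^{-1/2}$ commutes with $\A$ modulo compact operators, and so gives
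a Fredholm module. In the twisted triples of Connes and Moscovici \cite{CM}, made
for type III situations, one only controls the operators
\begin{equation}
 [D,a]_\rho=Da-\rho(a)D ,
\end{equation}
with $\rho$ an automorphism of $\A$. The argument of \cite{BJ} then breaks down.

A Fredholm module is obtained in \cite[Prop.~3.2]{CM} under \emph{Lipschitz
regularity}, that is, assuming that $[|D|,a]_\rho$ is bounded too. Goffeng,
Mesland and Rennie \cite{GMR} extended this to Hilbert modules. The assumption is
a real one, even for $\rho=\id$ \cite{McI}. Kaad \cite{Kaad} avoids it when the
twist is implemented by a bounded positive operator having bounded commutator
with $D$. Masters and Rennie \cite{MR} avoid it for their conformally generated
cycles, which have no twisting automorphism but include the standard examples.
Whether twisted Kasparov modules carry index-theoretic information in general is
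recorded as open in \cite[Sect.~1.1]{GMR}. To our knowledge, the existence of a
class was not known even under the hypothesis (1PG) of \cite{CM}, where $\rho$ is
the analytic continuation of a one-parameter group.

Our starting point is the \emph{twist by grading} of Landi and Martinetti
\cite[Sect.~3.2]{LM}, devised for particle physics. Given a spectral triple with
grading $\Gamma$, they let two copies of the algebra act separately on the two
eigenspaces,
\begin{equation}\label{eq:LM}
 (a,a')\longmapsto p_+a+p_-a',\qquad p_\pm=\tfrac12(1\pm\Gamma),
\end{equation}
and take the flip of the two copies as twist. The element $(1,-1)$ acts as
$\Gamma$, which anticommutes with $F_D$. So a twist may contain a sign that
survives the bounded transform. We show that, up to a precise growth rate for
the iterates of $\rho$, this is the only thing that can happen, and that
\eqref{eq:LM} then also provides the remedy.

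In Sect.~\ref{sec:polar} we introduce \emph{polar} twists, which are the product
of an involution and a positive part (Definition~\ref{def:polar}). In
Sect.~\ref{sec:bt} we prove the Baaj--Julg theorem for them
(Proposition~\ref{prop:BJ}), in particular under (1PG). We construct their
$KK$-class (Proposition~\ref{prop:class}) and show that it computes the index
maps of \cite{CM,PW} (Proposition~\ref{prop:index}). In Sect.~\ref{sec:sharp} we
show that, if the $C^*$-algebra contains no compact operator, the twist is
automatically polar as soon as
\begin{equation}\label{eq:Carleman}
 \sum\nolimits_{n\geq1}\|\rho^n(a)\|^{-1/n}=\infty
\end{equation}
on a set of generators (Proposition~\ref{prop:Carleman}). No weaker growth
condition suffices (Proposition~\ref{prop:counter}). Thus, in full generality,
the index of a twisted spectral triple does not come from $K$-homology.
Sect.~\ref{sec:app} contains applications.

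\section{Polar twists}\label{sec:polar}

We first fix the setting. We then single out the twists that have a polar
decomposition, and show that this decomposition is unique.

\subsection{Twisted Kasparov modules}\label{sec:setting}

Let $\A$ be a dense $*$-subalgebra of a $C^*$-algebra $A$, and $\rho$ an algebra
automorphism of $\A$ with $\rho(a^*)=\rho^{-1}(a)^*$. No continuity of $\rho$ is
assumed. Let $X$ be a countably generated Hilbert module over a $C^*$-algebra
$B$, with adjointable operators $\cL(X)$ and compact operators $\K(X)$.

Following \cite{GMR}, a \emph{twisted Kasparov module} $(\A,X,D;\rho)$ is given by
a $*$-homomorphism $\pi:A\to\cL(X)$ and a regular self-adjoint operator $D$ such
that, for all $a\in\A$, the operator $\pi(a)(1+D^2)^{-1/2}$ is compact, $\pi(a)$
preserves $\Dom D$, and
\[
 [D,a]_\rho:=D\pi(a)-\pi(\rho(a))D
\]
extends to an element of $\cL(X)$. It is \emph{even} if there is a grading
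$\Gamma$ commuting with $\pi(A)$ and anticommuting with $D$, and \emph{odd} if no
grading is given. We call it \emph{essential} if no non-zero element of $A$ acts
as a compact operator. By a \emph{twisted spectral triple} we mean the case where
$B=\C$, $\A$ is unital and $D$ has compact resolvent.

When $D$ is invertible we write $F=D|D|^{-1}$. We can reduce to this case by
passing to
\begin{equation}\label{eq:double}
 X\oplus X,\qquad \tilde\pi=\pi\oplus0,\qquad
 \tilde D=\begin{pmatrix}D&1\\1&-D\end{pmatrix},\qquad
 \tilde\Gamma=\Gamma\oplus(-\Gamma).
\end{equation}
This is a twisted Kasparov module with the same twist, essential if the first one
is, and $\tilde D^2=1+D^2$. Modulo compact operators, $\tilde F\tilde\pi(a)$ and
$\tilde\pi(a)\tilde F$ equal $F_D\pi(a)\oplus0$ and $\pi(a)F_D\oplus0$.

\subsection{Signed flows}

A \emph{signed flow} on a $C^*$-algebra $A$ is a pair $(\theta,\sigma)$, where
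$(\sigma_t)_{t\in\R}$ is a strongly continuous group of $*$-automorphisms and
$\theta$ is a $*$-automorphism commuting with it, with $\theta^2=\id$. Its
\emph{generator} is
\[
 R=\theta\circ\sigma_{-i}.
\]
An element $x$ is in $\Dom R$ when $t\mapsto\sigma_t(x)$ extends to a continuous
function on the strip $-1\leq\operatorname{Im}z\leq0$, holomorphic inside.

We use the following standard facts on analytic generators \cite{CZ,Daws}. The
operator $R$ is closed and injective. An element $x$ is in the domain of all
$R^n$, $n\in\Z$, exactly when its orbit is entire. In that case
$\|\sigma_{t-is}(x)\|$ does not depend on $t\in\R$ and is log-convex in $s\in\R$,
by the three lines theorem. With the seminorms $\|R^nx\|$, $n\in\Z$, the entire
elements form a Fr\'echet $*$-algebra. The maps $\theta$ and $\sigma_z$ are
continuous automorphisms of it, and $z\mapsto\sigma_z(x)$ is entire for its
topology.

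\begin{df}\label{def:polar}
The twist $\rho$ is polar if its closure, as an operator on $A$, is the generator
of a signed flow $(\theta,\sigma)$. We call $\theta$ the sign of $\rho$.
\end{df}

This is a property of $\A\subset A$ and $\rho$ alone. It does not involve $D$.

\begin{lemma}\label{lem:core}
A dense subspace $V\subset A$, contained in $\Dom R$ and invariant under all
$\sigma_t$, is a core for $R$.
\end{lemma}
\begin{proof}
Give $\Dom R$ the graph norm and let $\overline V$ be the closure of $V$ in it.
The map $S_k(x)=\sqrt{k/\pi}\int e^{-kt^2}\sigma_t(x)\,dt$ is bounded from $A$ to
$\Dom R$. It sends $V$, hence $A$, into $\overline V$. For $x\in\Dom R$ one has
$S_k(x)\to x$ in graph norm as $k\to\infty$.
\end{proof}

The next lemma is a variant of the classical uniqueness theorems of Carlson and
Carleman. We use the Denjoy--Carleman theorem in the form
\cite[Thm.~19.11]{Rudin}: for a positive log-convex sequence with $m_0=1$, and
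$\tau(r)=\sup_k r^k/m_k$, the three quantities
\begin{equation}\label{eq:DC}
 \sum_{n\geq1}m_n^{-1/n},\qquad \sum_{n\geq1}\frac{m_{n-1}}{m_n},\qquad
 \int_0^\infty\frac{\log\tau(r)}{1+r^2}\,dr
\end{equation}
are all finite or all infinite.

\begin{lemma}\label{lem:unique}
Let $(m_n)_{n\geq0}$ be positive and log-convex, with $\sum m_n^{-1/n}=\infty$.
Let $u$ be an entire function vanishing at $2,4,6,\dots$ Assume that there are
$C>0$ and $N\in\N$ with
\[
 |u(z)|\leq C(1+m_{n+N})\qquad\text{for }0\leq\operatorname{Re}z\leq n,\ n\in\N .
\]
Then $u=0$.
\end{lemma}
\begin{proof}
Replacing $m_n$ by $c^nm_n/m_0$ with $c$ large, we may assume that $m_0=1$, that
$m_n$ is non-decreasing, and that the bound is $Cm_{n+N}$. For
$\operatorname{Re}\zeta>0$ put
\[
 W(\zeta)=\int_{\operatorname{Re}z=1}\frac{u(z)\,\zeta^{-z}}{z^2\sin(\pi z/2)}\,dz .
\]
For $z=n+it$ with $n$ odd, one has $|\sin(\pi z/2)|=\cosh(\pi t/2)$ and
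$|\zeta^{-z}|\leq2|\zeta|^{-n}\cosh(\pi t/2)$. So $W$ is holomorphic. The
integrand has no pole in $\operatorname{Re}z>0$ and is $O(t^{-2})$ in vertical
strips. Moving the line of integration gives
\[
 |W(\zeta)|\leq2\pi C\,m_{n+N}\,|\zeta|^{-n}\qquad (n=1,3,5,\dots).
\]
Hence on $\operatorname{Re}\zeta\geq1$ the function $W_1(\zeta)=\zeta^{-N-1}W(\zeta)$
satisfies $|W_1(\zeta)|\leq C'm_k|\zeta|^{-k}$ for all $k\geq0$. That is,
$|W_1(\zeta)|\leq C'/\tau(|\zeta|)$. By \eqref{eq:DC},
\[
 \int_\R\frac{\log|W_1(1+ir)|}{1+r^2}\,dr=-\infty .
\]
A bounded holomorphic function on a half-plane with this property is zero, so
$W=0$. For real $\xi$, the function $e^{\xi}W(e^\xi)$ is a Fourier transform of
$u(z)/(z^2\sin(\pi z/2))$ along $\operatorname{Re}z=1$. Therefore $u=0$.
\end{proof}

A flow is determined by its analytic generator \cite{CZ}. We need the signed and
functorial version.

\begin{lemma}\label{lem:equiv}
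Let $(\theta,\sigma)$ and $(\theta',\sigma')$ be signed flows on $A$ and $A'$, with
generators $R$ and $R'$. Let $q:A\to A'$ be a $*$-homomorphism that maps the graph
of $R$ into the graph of $R'$. Then $q\sigma_t=\sigma'_tq$ and $q\theta=\theta'q$.
In particular a polar twist determines its signed flow.
\end{lemma}
\begin{proof}
The elements $x=\int f(t)\sigma_t(y)\,dt$, with $y\in A$ and
$\hat f\in C_c^\infty(\R)$, are dense in $A$. They are entire, and
$\|\sigma_z(x)\|\leq Ce^{c|\operatorname{Im}z|}$ by the Paley--Wiener estimates.
For such an $x$ we have $R'^nq(x)=q(R^nx)$ for all $n\in\Z$. So $q(x)$ is entire
and, by log-convexity, obeys the same bound. For a bounded functional $\varphi$ on
$A'$, the function
\[
 u(z)=\varphi\big(q\sigma_{-iz}(x)-\sigma'_{-iz}q(x)\big)
\]
vanishes at even integers. It is zero by Lemma~\ref{lem:unique}, with
$m_n=e^{cn}$. Thus $q\sigma_z(x)=\sigma'_zq(x)$ for all $z$. Finally
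\[
 q\theta(x)=qR\sigma_i(x)=R'q\sigma_i(x)=R'\sigma'_iq(x)=\theta'q(x).\qedhere
\]
\end{proof}

\section{The bounded transform}\label{sec:bt}

Modulo compact operators, the polar decomposition $D=F|D|$ gives a signed flow
whose generator extends $\rho$. We compare it with the signed flow of a polar
twist, and then remove the sign by means of \eqref{eq:LM}.

\subsection{The twist modulo compact operators}

Let $(\A,X,D;\rho)$ be any twisted Kasparov module with $D$ invertible. For
$T\in\cL(X)$ set
\[
 \vartheta(T)=FTF,\qquad \alpha_t(T)=|D|^{it}\,T\,|D|^{-it}.
\]
The operators with norm continuous $\alpha$-orbit form a $C^*$-algebra $\cL_c$
containing $\K(X)$. The pair $(\vartheta,\alpha)$ induces a signed flow on
$Q=\cL_c/\K(X)$. We denote its generator by $R_D$.

\begin{prop}\label{prop:calkin}
One has $\pi(A)\subset\cL_c$. Let $q:A\to Q$ be the induced $*$-homomorphism.
For all $a\in\A$, the element $q(a)$ is entire and $R_D\,q(a)=q(\rho(a))$.
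\end{prop}
\begin{proof}
Let $a\in\A$ and $T=\pi(a)$. We first extend $\alpha_t(T)$ to the strip
$|\operatorname{Im}z|<1$. The operator
$DTD^{-1}=\pi(\rho(a))+[D,a]_\rho D^{-1}$ is bounded, and so is $DT^*D^{-1}$. Let
$c$ be the larger of their norms. Choose $\phi_j\in C_c(\R,[0,1])$ equal to $1$ on
$[-j,j]$, and put
\[
 f_j(z)=\phi_j(D)|D|^{iz}\;T\;|D|^{-iz}\phi_j(D).
\]
This function is entire and bounded on horizontal strips. Its norm is at most $c$
on the lines $\operatorname{Im}z=\pm1$, hence between them. For real $t$,
$f_j(t)\to\alpha_t(T)$ $*$-strongly. By Vitali's theorem $f_j(z)$ converges
$*$-strongly on the open strip. The limit $\alpha_z(T)$ is bounded and strongly
holomorphic, hence norm holomorphic. It satisfies
$\alpha_t\alpha_z(T)=\alpha_{t+z}(T)$, so it lies in $\cL_c$. In particular
$\pi(A)\subset\cL_c$.

Next, for $0<s<1$,
\begin{equation}\label{eq:key}
 \vartheta\alpha_{-is}(\pi(a))-\alpha_{i(1-s)}(\pi(\rho(a)))
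 =|D|^{s-1}\,[D,a]_\rho\,F\,|D|^{-s}=:K_s(a).
\end{equation}
Indeed, after multiplication by $\phi_j(D)$ on both sides, this is the definition
of $[D,a]_\rho$. The operator $\phi_j(D)K_s(a)\phi_j(D)$ is a sum of two terms
$g_1(D)\pi(b)g_2(D)$ with $g_1,g_2\in C_c(\R)$, so it is compact. It converges in
norm to $K_s(a)$, since $|D|^{s-1}$ and $|D|^{-s}$ are $C_0$-functions of $D$.
Hence $K_s(a)$ is compact.

For $n\in\Z$, consider on the strip $|\operatorname{Im}z+n|<1$ the image in $Q$ of
$\vartheta^n\alpha_{z+in}(\pi(\rho^n(a)))$. By \eqref{eq:key}, applied to
$\rho^n(a)$ and translated by $\alpha_t$, consecutive functions agree where their
strips overlap. They glue to an entire extension of $\alpha_t(q(a))$, whose value
at $z=-i$ is $\vartheta q(\rho(a))$.
\end{proof}

We can now prove the twisted Baaj--Julg theorem. Neither invertibility of $D$ nor
compactness of its resolvent is required.

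\begin{prop}\label{prop:BJ}
Let $(\A,X,D;\rho)$ be a twisted Kasparov module whose twist is polar, with signed
flow $(\theta,\sigma)$. For all $a\in A$ and $t\in\R$, the operators
\begin{equation}\label{eq:BJ}
 F_D\,\pi(a)-\pi(\theta(a))\,F_D
\end{equation}
and $(1+D^2)^{it/2}\,\pi(a)\,(1+D^2)^{-it/2}-\pi(\sigma_t(a))$ are compact.
\end{prop}
\begin{proof}
Pass to the module \eqref{eq:double}. By Proposition~\ref{prop:calkin}, $q$ maps
the graph of $\rho$ into that of $R_D$. The latter is closed, so the same holds
for the closure $\theta\sigma_{-i}$ of $\rho$. Lemma~\ref{lem:equiv} gives
$q\theta=\vartheta q$ and $q\sigma_t=\alpha_tq$. These are the two assertions.
\end{proof}

\begin{cor}\label{cor:1PG}
For a polar twist, $(\pi,X,F_D)$ is a Kasparov module if and only if
$\pi(a-\theta(a))$ is compact for all $a\in A$. This is the case under
\textup{(1PG)}, that is, when $\rho=\sigma_{-i}|_\A$ for a strongly continuous
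group of $*$-automorphisms $\sigma_t$ of $A$ preserving $\A$.
\end{cor}
\begin{proof}
By \eqref{eq:BJ}, $[F_D,\pi(a)]$ equals $\pi(\theta(a)-a)F_D$ modulo $\K(X)$. Since
$\pi(A)(1-F_D^2)\subset\K(X)$, the first claim follows. Under (1PG), the twist is
polar with $\theta=\id$, by Lemma~\ref{lem:core}.
\end{proof}

\subsection{Untwisting by grading}

If the sign is not trivial, we apply \eqref{eq:LM} to the pairs $(a,\theta(a))$. In
the odd case there is no grading to use, so we first double the module. Write
$A_\theta$ for the algebra $A$ graded by $\theta$, and $\C_1$ for the Clifford
algebra on one odd generator.

\begin{prop}\label{prop:class}
Let $(\A,X,D;\rho)$ have a polar twist with sign $\theta$.
\begin{enumerate}
\item In the even case, set
\begin{equation}\label{eq:untwist}
 \pi^\theta(a)=p_+\,\pi(a)+p_-\,\pi(\theta(a)).
\end{equation}
Then $(\pi^\theta,X,F_D)$ is an even Kasparov module. It defines a class
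$[D]\in KK(A,B)$.
\item In the odd case, the representation $\pi\oplus\pi\theta$ and the operator
$F_D\oplus(-F_D)$ define a class
$[D]\in KK^1(A_\theta,B)=KK(A_\theta\hat\otimes\C_1,B)$.
\end{enumerate}
For $\theta=\id$ these are the usual classes of the bounded transform.
\end{prop}
\begin{proof}
The operator $F_D$ is self-adjoint and $\pi(A)(1-F_D^2)\subset\K(X)$, so only the
commutators need checking. In the even case $F_Dp_\pm=p_\mp F_D$, whence
\[
 [F_D,\pi^\theta(a)]=p_-\big(F_D\pi(a)-\pi(\theta(a))F_D\big)
 +p_+\big(F_D\pi(\theta(a))-\pi(a)F_D\big).
\]
Both terms are compact by \eqref{eq:BJ}.

In the odd case let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices on $X\oplus X$ and
$\Pi=\pi\oplus\pi\theta$. Take $\tau_1$ as grading and $\tau_2$ as Clifford
generator. Both conjugate $\Pi(a)$ into $\Pi(\theta(a))$, so we obtain a graded
representation of $A_\theta\hat\otimes\C_1$. The operator $\tau_3F_D$ is odd and
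anticommutes with $\tau_2$. Its graded commutator with $\Pi(a)$ is
$\tau_3(F_D\Pi(a)-\Pi(\theta(a))F_D)$, which is compact by \eqref{eq:BJ}.
\end{proof}

\begin{rem}
Formula \eqref{eq:untwist} can be inverted:
$\pi(a)=p_+\pi^\theta(a)+p_-\pi^\theta(\theta(a))$. So, at the bounded level, every
even module with a polar twist is the twist by grading of an ordinary Kasparov
module, restricted to the graph of $\theta$. On this graph the flip is $\theta$.
\end{rem}

\subsection{Index maps and summability}

An even twisted spectral triple has two index maps $\Index^\pm:K_0(\A)\to\Z$
\cite{CM}. In the form given by Ponge and Wang \cite{PW}, the integer
$\Index^\pm[e]$ attached to an idempotent $e\in\IM_N(\A)$ is the Fredholm index of
\begin{equation}\label{eq:index}
 \pi(\rho(e))\,D:\ \pi(e)(\Dom D\cap\HH_\pm)^N\longrightarrow\pi(\rho(e))\HH_\mp^N .
\end{equation}

\begin{prop}\label{prop:index}
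For an even twisted spectral triple with a polar twist,
\[
 \Index^+[e]=\langle[D],[e]\rangle,\qquad
 \Index^-[e]=-\langle[D],[\theta(e)]\rangle .
\]
\end{prop}
\begin{proof}
We may take $N=1$. Neither side changes under \eqref{eq:double}, so let $D$ be
invertible. For even idempotents $P,P'$ with compact difference, let $\ind(P,P')$
be the index of $P':P\HH_-\to P'\HH_-$. It is constant along norm continuous paths
of such pairs. Consider the even idempotents
\[
 P_s=\vartheta\alpha_{-is}(\pi(e)),\qquad
 P'_s=\alpha_{i(1-s)}(\pi(\rho(e))),\qquad
 P''_s=\pi(\theta\sigma_{-is}(e)).
\]
They are norm continuous on $[0,1)$, $(0,1]$ and $[0,1]$ respectively. As $D^{-1}$
is compact, $K_s(e)$ in \eqref{eq:key} is a norm continuous path of compact
operators on all of $[0,1]$. So $P_s$ and $P'_s$ extend continuously to $[0,1]$,
with
\[
 P_1=D\pi(e)D^{-1},\qquad P'_1=P''_1=\pi(\rho(e)).
\]
The index of \eqref{eq:index} on $\HH_+$ is therefore $\ind(P_1,P'_1)$. (It equals
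$\ind(P_0,P'_0)$, which is the original definition of \cite{CM}.)

Since $q$ intertwines the two signed flows, $P_s-P''_s$ is compact for $s<1$, and
by continuity for $s=1$. Thus $\Index^+[e]=\ind(P_0,P''_0)$. This is the index of
$\pi(\theta(e))F:\pi(e)\HH_+\to\pi(\theta(e))\HH_-$, namely $\langle[D],[e]\rangle$.
Replacing $\Gamma$ by $-\Gamma$ exchanges the two index maps and turns $[D]$ into
$-\theta^*[D]$. This gives the second formula.
\end{proof}

Under a mild growth condition, the summability statement of \cite[Prop.~3.2]{CM}
also holds without Lipschitz regularity. The kernel $1/\cosh\pi t$ used below is
familiar from modular theory; see \cite{PS} for the untwisted statement.

\begin{prop}\label{prop:sum}
Let $(\A,\HH,D;\rho)$ be a twisted spectral triple with $D$ invertible and $\rho$
polar. Assume that $\theta$ and all $\sigma_z$, $z\in\C$, preserve $\A$, and that
\[
 \int_\R\|[D,\sigma_t(a)]_\rho\|\,e^{-\pi|t|}\,dt<\infty\qquad\forall a\in\A .
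\]
If $D^{-1}$ lies in $\cL^p$ or in $\cL^{p,\infty}$, so does
$F\pi(a)-\pi(\theta(a))F$ for all $a\in\A$.
\end{prop}
\begin{proof}
We may assume $\theta(a)=\varepsilon a$ with $\varepsilon=\pm1$. Put
$C_t=[D,\sigma_{t+i/2}(a)]_\rho$. We claim that
\begin{equation}\label{eq:cosh}
 F\pi(a)-\varepsilon\pi(a)F=|D|^{-1/2}\,Y\,|D|^{-1/2},\qquad
 Y=\int_\R\frac{\alpha_{-t}(C_t-\varepsilon FC_tF)}{2\cosh\pi t}\,dt .
\end{equation}
The weak integral $Y$ is bounded. So the $2n$-th singular value of the left-hand
side is at most $\|Y\|$ times the $n$-th singular value of $D^{-1}$, which proves
the proposition.

To check \eqref{eq:cosh}, take eigenvectors $D\xi=\lambda\xi$ and $D\eta=\mu\eta$.
If $\varepsilon\lambda\mu>0$, the matrix elements of both sides vanish. Otherwise
put $k(z)=|\lambda/\mu|^{-iz}\langle\xi,\pi(\sigma_z(a))\eta\rangle$. Since
$\rho\sigma_{t+i/2}(a)=\varepsilon\sigma_{t-i/2}(a)$, one finds
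\[
 |\lambda\mu|^{-1/2}\,|\lambda/\mu|^{-it}\,\langle\xi,C_t\eta\rangle
 =\sgn(\lambda)\big(k(t+\tfrac i2)+k(t-\tfrac i2)\big).
\]
So \eqref{eq:cosh} reduces to
\[
 k(0)=\int_\R\frac{k(t+\frac i2)+k(t-\frac i2)}{2\cosh\pi t}\,dt .
\]
This is the residue theorem for $k(z)/\sinh\pi z$ on the strip
$|\operatorname{Im}z|\leq\frac12$, where $k$ is bounded.
\end{proof}

\section{The Carleman threshold}\label{sec:sharp}

We now start from a bare automorphism, with no flow given. For essential modules,
a bound on the growth of $\rho^n$ forces the twist to be polar, and we find the
exact threshold. The model is the moment problem: Carleman's criterion and
Nussbaum's quasi-analytic vectors \cite{Nus} on one side, indeterminate measures
on the other.

\subsection{Automatic polarity}

We say that $\Sigma\subset\A$ \emph{generates} $(\A,\rho)$ if the elements
$\rho^n(a)$, with $a\in\Sigma$ and $n\in\Z$, generate $\A$ as a $*$-algebra.

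\begin{prop}\label{prop:Carleman}
Let $(\A,X,D;\rho)$ be an essential twisted Kasparov module. If $(\A,\rho)$ is
generated by a set $\Sigma$ of non-zero elements satisfying \eqref{eq:Carleman},
then $\rho$ is polar.
\end{prop}
\begin{proof}
We may assume $D$ invertible. The map $q$ is injective, so we view $A$ as a
$C^*$-subalgebra of $Q$. Let $\E$ be the Fr\'echet algebra of entire elements of
$Q$. By Proposition~\ref{prop:calkin}, $\A\subset\E$ and $\rho=R_D|_\A$. The
closure $\overline\A$ of $\A$ in $\E$ is a $*$-subalgebra of $A$, stable under
$R_D^{\pm1}$.

Fix $a\in\Sigma$. The sequence $m_n=\|\rho^n(a)\|=\|\alpha_{-in}(a)\|$, $n\in\Z$, is
positive and log-convex. Let $\varphi$ be a continuous functional on $\E$
vanishing on $\A$, say $|\varphi(x)|\leq C\max_{|j|\leq N}\|R_D^jx\|$. Put
\[
 u_0(z)=\varphi(\alpha_{-iz}(a)),\qquad
 u_1(z)=\varphi(\vartheta\alpha_{-i(z+1)}(a)).
\]
For $0\leq\operatorname{Re}z\leq n$, both functions are bounded by
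$C\max(m_{-N},m_{n+N+1})$. Moreover $u_0(2n)=\varphi(\rho^{2n}(a))=0$ and
$u_1(2n)=\varphi(\rho^{2n+1}(a))=0$. By Lemma~\ref{lem:unique}, $u_0=u_1=0$. The
Hahn--Banach theorem then shows that $\alpha_t(a)$ and $\vartheta(a)$ lie in
$\overline\A$.

Now $\alpha_t$ and $\vartheta$ are continuous $*$-automorphisms of $\E$ commuting
with $R_D$. Since they send $\Sigma$ into $\overline\A$, they preserve
$\overline\A$. So they restrict to a signed flow on $A$. Its generator is the
restriction of $R_D$, because a holomorphic function with values in $A$ on the
real line has all its values in $A$. By Lemma~\ref{lem:core}, $\overline\A$ is a
core for this generator. So is $\A$, which is dense in $\overline\A$ for the graph
norm.
\end{proof}

\subsection{Beyond the threshold}

Let $M=(M_n)_{n\geq0}$ be positive and log-convex with $M_0=1$. An element $a$ is
\emph{of class $M$} if, for some $C>0$,
\[
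 \|\rho^n(a)\|\leq C^{|n|+1}M_{|n|}\qquad\forall n\in\Z .
\]
A twisted module is of class $M$ if such elements generate $(\A,\rho)$.

\begin{prop}\label{prop:counter}
Assume $\sum M_n^{-1/n}<\infty$. There is an even essential twisted spectral triple
of class $M$, with $A$ separable and $D^{-1}\in\cL^p$ for all $p>0$, such that:
\begin{enumerate}
\item $F\pi(A)F$ is not contained in $\pi(A)+\K(\HH)$;
\item there are idempotents $e_r,e\in\A$ with $\|e_r-e\|\to0$ as $r\to\infty$, while
\[
 \Index^\pm[e_r]=0,\qquad \Index^\pm[e]=\mp1 .
\]
\end{enumerate}
In particular none of $\Index^+$, $\Index^-$ and $\Index^+-\Index^-$ factors
through $K_0(A)$.
\end{prop}

The construction rests on measures with prescribed moments. Call a complex measure
$\mu$ on $\R^*=\R\setminus\{0\}$ \emph{admissible} if
$\int|\lambda|^n\,d|\mu|\leq C^{|n|+1}M_{|n|}$ for some $C$ and all $n\in\Z$.

\begin{lemma}\label{lem:moments}
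Assume $\sum M_n^{-1/n}<\infty$. Every bounded sequence $(b_n)_{n\in\Z}$ is the
sequence of moments $\int\lambda^nd\mu$ of an admissible measure. There is also an
admissible $\mu_0$ whose moments all vanish and such that
$\int\sgn(\lambda)\,d\mu_0\neq0$.
\end{lemma}
\begin{proof}
By \eqref{eq:DC} the numbers $c_k=M_{k-1}/M_k$ are summable. For
$\operatorname{Im}\zeta\geq0$, $\zeta\neq0$, put
\[
 g(\zeta)=\prod_{k\geq1}(1-ic_k\zeta)^{-1},\qquad G(\zeta)=g(\zeta)\,g(-1/\zeta).
\]
The function $G$ is continuous, has no zero, and is holomorphic for
$\operatorname{Im}\zeta>0$. From $|1-ic_k\zeta|\geq\max(1,c_k|\zeta|)$ we get
\begin{equation}\label{eq:G}
 |\zeta^nG(\zeta)|\leq M_{|n|}\qquad\forall n\in\Z .
\end{equation}
Let $P=\sum p_n\zeta^n$ be a Laurent polynomial. Then $PG$ tends to zero at $0$ and
at $\infty$. By the maximum principle it is bounded in the upper half-plane by its
norm $\|PG\|$ in $C_0(\R^*)$. The same holds with $\overline{P(\bar\zeta)}$ in place
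of $P(\zeta)$. Hence $|P|\leq C\|PG\|$ on the circles of radius $2$ and $\frac12$,
with $C$ independent of $P$. Cauchy's estimates give
$|p_n|\leq C\,2^{-|n|}\|PG\|$.

So $PG\mapsto\sum p_nb_n$ is a bounded functional on a subspace of $C_0(\R^*)$. By
the theorems of Hahn--Banach and Riesz it is given by a finite measure $\nu$. The
measure $G\nu$ has moments $b_n$, and is admissible by \eqref{eq:G}.

Finally take $d\mu_0=G(\lambda)(1-i\lambda)^{-2}d\lambda$. It is admissible, and its
moments vanish by Cauchy's theorem and \eqref{eq:G}. Rotating both half-lines onto
the imaginary axis gives
$\int\sgn(\lambda)\,d\mu_0=2i\int_0^\infty G(is)(1+s)^{-2}ds$. This is non-zero
because $G(is)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
\emph{Step 1: turning moments into characters.} For $k\geq1$ consider the subgroup
$\Lambda_k=\{\pm2^{j/k}:j\in\Z\}$ of $\R^*$ and its subset
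$I_k=\{\lambda\in\Lambda_k:2^k\leq|\lambda|<2^{2k}\}$, which has $2k^2$ points. Let
$D_0$ be multiplication by $\lambda$ on $\HH_0=\bigoplus_k\ell^2(I_k)$. Then
$D_0^{-1}\in\cL^p$ for all $p>0$. Let $\Omega_k\in\ell^2(I_k)$ be the positive
constant unit vector.

Let $\T$ be the set of bounded operators $x=\bigoplus_kx^{(k)}$ for which there is
$\chi(x)\in\C$ with
\[
 \|(x-\chi(x))\Omega_k\|+\|(x-\chi(x))^*\Omega_k\|\longrightarrow0 .
\]
This is a unital $C^*$-algebra, and $\chi$ is a character of it. The elements $x$
with $D_0^nxD_0^{-n}\in\T$ for all $n\in\Z$ form a $*$-subalgebra $\T_\infty$. On it,
$\rho(x)=D_0xD_0^{-1}$ is an automorphism with $\rho(x^*)=\rho^{-1}(x)^*$. Put
$\chi_n=\chi\circ\rho^n$. These are algebra homomorphisms, and
$\chi_n(x^*)=\overline{\chi_{-n}(x)}$.

For $\gamma\in\Lambda_k$, let $V_k(\gamma)$ be translation by $\gamma$ on
$\ell^2(\Lambda_k)$, compressed to $\ell^2(I_k)$. Then
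\[
 D_0V_k(\gamma)D_0^{-1}=\gamma V_k(\gamma),\qquad V_k(\gamma)^*=V_k(\gamma^{-1}),\qquad
 \|V_k(\gamma)\Omega_k-\Omega_k\|^2\leq\frac{\big|\log_2|\gamma|\big|}{k}.
\]
Round $\lambda\in\R^*$ to
$[\lambda]_k=\sgn(\lambda)\,2^{\lfloor k\log_2|\lambda|\rfloor/k}\in\Lambda_k$. For an
admissible measure $\mu$, set
\[
 T_\mu=\bigoplus\nolimits_k\int V_k([\lambda]_k)\,d\mu(\lambda),
 \qquad \|T_\mu\|\leq\|\mu\| .
\]
Applying $\rho^n$ inserts the factor $[\lambda]_k^n$ in the integral. This factor
has modulus at most $2^{|n|}|\lambda|^n$ and tends to $\lambda^n$ as $k\to\infty$.
So $T_\mu$ is of class $M$ and, by dominated convergence,
\begin{equation}\label{eq:chi}
 T_\mu\in\T_\infty,\qquad \chi_n(T_\mu)=\int\lambda^n\,d\mu .
\end{equation}

\emph{Step 2: the algebra.} By Lemma~\ref{lem:moments}, choose an admissible $\mu$
with moments $\delta_{n,1}$. For an integer $r\geq1$, let $\mu_r$ be $r^{-1}$ times
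the image of $\mu$ under $\lambda\mapsto r\lambda$. It is admissible and has the same
moments. Choose an admissible $\nu$ with moments $(2^n-2)^{-1}$ for $n\neq1$ and $0$
for $n=1$. With $\delta_2$ the Dirac mass at $2$, put
\[
 x_r=T_{\mu_r},\qquad h=T_\nu,\qquad v=T_{\delta_2}-2,\qquad w=T_{\mu_0}.
\]
Then $\|x_r\|\leq\|\mu\|/r$, $\ \chi_n(x_r)=\delta_{n,1}$, $\ \chi_n(v)=2^n-2$ and
$\|\rho^n(v)\|\leq2^n+2$. The constants are of class $M$, since $M_n\geq M_1^n$.
Hence the three elements
\[
 y_r=vx_r,\qquad y'_r=1-x_r-hv,\qquad w
\]
are of class $M$. By \eqref{eq:chi}, every $\chi_n$ vanishes on them. Moreover
\begin{equation}\label{eq:xx}
 x_r-x_r^2=y'_r\,x_r+h\,y_r .
\end{equation}
Extend $\rho$ entrywise to $\IM_2(\T_\infty)$, with matrix units $E_{ij}$. Let
$(\A,\rho)$ be generated by
\[
 E_{11},\quad E_{22},\quad x_r1,\quad h1,\quad yE_{12},\quad yE_{21}
 \qquad(r\geq1,\ y\in\{y_r,y'_r,w\}).
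\]
These are countably many elements of class $M$. The matrices whose off-diagonal
entries are killed by all $\chi_n$ form a $*$-algebra stable under $\rho^{\pm1}$,
which therefore contains $\A$. Consequently, on the norm closure $A$ of $\A$,
\begin{equation}\label{eq:diag}
 \chi(b_{12})=\chi(b_{21})=0\qquad\forall b\in A ,
\end{equation}
and $\psi_1(b)=\chi(b_{11})$, $\psi_2(b)=\chi(b_{22})$ are characters of $A$.

The polynomial matrix
\[
 E(x)=\begin{pmatrix}x^2(3-2x)&(x-x^2)(3-2x)\\(x-x^2)(1+2x)&(1-x)^2(1+2x)\end{pmatrix}
\]
has trace $1$ and determinant $0$, so it is idempotent. It satisfies $E(0)=E_{22}$
and $E(1)=E_{11}$. By \eqref{eq:xx}, $e_r=E(x_r)$ belongs to $\A$. Since
$\|x_r\|\to0$, it converges in norm to $e=E_{22}$.

\emph{Step 3: the triple.} Let $\HH_1=\bigoplus_{j\geq0}\HH_0\otimes\C^2$, with the
diagonal representation $\pi_1$ of $A$ and the operator $D_1=\bigoplus_j2^jD_0$. Put
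\[
 \HH_\pm=\HH_1\oplus\C,\qquad \pi_+=\pi_1\oplus\psi_1,\qquad
 \pi_-=\pi_1\oplus\psi_2,\qquad
 D=\begin{pmatrix}0&D_1\oplus1\\D_1\oplus1&0\end{pmatrix}.
\]
Then $D^{-1}\in\cL^p$ for all $p>0$. The representation $\pi=\pi_+\oplus\pi_-$ is
essential, because $\pi_1$ is faithful and of infinite multiplicity. For $b\in\A$
one has $\pi_1(b)D_1^{-1}=D_1^{-1}\pi_1(\rho(b))$. So $\pi(b)$ preserves $\Dom D$,
and $[D,b]_\rho$ is bounded, of rank at most two.

Let $F_0=\sgn D_0$. Suppose that $F\pi(wE_{12})F-\pi(b)$ is compact for some $b\in A$.
By infinite multiplicity, $b_{12}=F_0wF_0=T_{\sgn\cdot\mu_0}$. Then
$\chi(b_{12})=\int\sgn(\lambda)\,d\mu_0\neq0$, against \eqref{eq:diag}. This proves
the first assertion.

For an idempotent $f\in\A$, the operator \eqref{eq:index} is bijective on the summand
$\HH_1$. Only the summands $\C$ contribute to its index:
\[
 \Index^+[f]=\psi_1(f)-\psi_2(\rho(f)),\qquad
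 \Index^-[f]=\psi_2(f)-\psi_1(\rho(f)).
\]
For $f=e$ these numbers are $-1$ and $1$. As $\chi_0(x_r)=0$ and $\chi_1(x_r)=1$, the
pair $(\psi_1,\psi_2)$ takes the value $(0,1)$ on $e_r$ and $(1,0)$ on $\rho(e_r)$. So
both indices vanish on $e_r$. Finally $[e_r]=[e]$ in $K_0(A)$ for large $r$, since
close idempotents are similar.
\end{proof}

Propositions~\ref{prop:BJ}, \ref{prop:index}, \ref{prop:Carleman}
and~\ref{prop:counter} together give the following.

\begin{cor}\label{cor:sharp}
For a positive log-convex sequence $M$ with $M_0=1$, the following are equivalent:
\begin{enumerate}
\item $\sum_{n\geq1}M_n^{-1/n}=\infty$;
\item every essential twisted Kasparov module of class $M$ has a polar twist;
\item for every essential twisted spectral triple of class $M$ with $D$ invertible,
the phase $F$ normalises $\pi(A)+\K(\HH)$;
\item for every even essential twisted spectral triple of class $M$, the map
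$\Index^+$ is the pairing with an element of $K^0(A)$.
\end{enumerate}
For $M_n=(n!)^s$, $s\geq0$, they hold if and only if $s\leq1$.
\end{cor}

\begin{rem}
Lipschitz regularity does not restore the index formula. Repeat the construction with
moments $\delta_{n,2}$, the factor $r^{-2}$ in $\mu_r$, the element
$v=T_{\delta_2}-4$, and moments $(2^n-4)^{-1}$, $n\neq2$, for $\nu$. In Step~3 use
$D_1^2$ and the twist $\rho^2$. The twisted commutators with $|D|$ then have finite
rank, so the Fredholm module of \cite{CM,GMR} exists. But the values of $\Index^\pm$
on $e_r$ and $e$ are as before, so this module does not compute the index maps.
\end{rem}

\begin{rem}
In \cite{PW} the algebra $\A$ is assumed stable under holomorphic functional calculus.
Then $K_0(\A)=K_0(A)$, which excludes the second assertion of
Proposition~\ref{prop:counter}. The first can still occur, as we now show.

On $\ell^2(\Z)$ let $L$ be multiplication by $(-2)^k$, let $\xi_k=2^{-k^2/4}$, and let
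$V$ be the span of the vectors $L^n\xi$, $n\in\Z$. Let $\A$ be spanned by $1$ and the
operators $|\xi'\rangle\langle\xi''|$ with $\xi',\xi''\in V$, and put
$\rho(a)=LaL^{-1}$. As a union of finite dimensional $C^*$-algebras, $\A$ is stable
under functional calculus. With the diagonal representation,
$D=\bigoplus_{j\geq0}(4^jL+L^{-1})$ gives an essential, finitely summable twisted
spectral triple. Indeed, on each summand $[D,a]_\rho=L^{-1}a-\rho(a)L^{-1}$. Its phase
is $\bigoplus_j\sgn L$. Now set $t=-\frac12$ and
$\eta_k=(-1)^kt^{k(k+1)/2}\,2^{k^2/4}$. Then $\eta\in\ell^2(\Z)$, and
\[
 \langle\eta,L^n\xi\rangle=\sum\nolimits_k(-1)^kt^{k(k+1-2n)/2}=0,\qquad
 \langle\eta,\sgn(L)\xi\rangle=2(1+t+t^3+t^6+\cdots)\neq0 .
\]
The first sum vanishes by the symmetry $k\mapsto2n-1-k$. So $\sgn(L)\xi$ is not in the
closure of $V$, and $F\pi(|\xi\rangle\langle\xi|)F\notin\pi(A)+\K(\HH)$.
\end{rem}

\section{Applications}\label{sec:app}

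We first give two situations where Carleman's condition holds for free. We then
describe the effect of the sign in two geometric examples.

\subsection{Banach algebras and locally finite twists}

\begin{cor}
An essential twisted Kasparov module has a polar twist, and hence a class $[D]$, in
each of the following cases:
\begin{enumerate}
\item $\A$ is complete for some algebra norm $\|\cdot\|_1$, and $\rho$ is arbitrary;
\item $\A$ is a union of finite dimensional subspaces stable under $\rho$.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition~\ref{prop:Carleman} it suffices that $\|\rho^n(a)\|$ grow at most
exponentially. This is clear in the second case. In the first, the spectral radius of
$a^*a$ in $\A$ is at least $\|a\|^2$, so $\A$ is semisimple. By Johnson's theorem
\cite{Joh}, all complete algebra norms on $\A$ are then equivalent. Hence $\rho$ and
the involution are bounded for $\|\cdot\|_1$. We conclude with
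$\|a\|^2\leq\|a^*a\|_1\leq C\|a\|_1^2$.
\end{proof}

A unital representation of a simple unital $C^*$-algebra on an infinite dimensional
Hilbert space is always essential. So the corollary applies to every such twisted
spectral triple over a dense Banach $*$-subalgebra, whatever the twist.

\subsection{Half-integral indices and orientation}

Ponge and Wang \cite{PW} work with the index $\frac12(\Index^+-\Index^-)$, and note
that it is a priori only half-integral. For a polar twist,
Proposition~\ref{prop:index} identifies it with the pairing with
$\frac12([D]+\theta^*[D])$. It is therefore integral when $\theta$ acts trivially on
$K_0(A)$.

Half-integers do occur. Consider the twist by grading \cite{LM} of the Dirac triple of
an even dimensional closed spin manifold. The flow is trivial, $\theta$ is the flip,
and $\pi^\theta(a,a')$ is multiplication by $a$. So $[D]$ is the Dirac class of the
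first copy of the manifold. The index of $(e,0)$ is half the usual index of the Dirac
operator with coefficients in $e$. For the Bott projection on the two-sphere it is
$\pm\frac12$.

In the odd case, the use of $A_\theta$ cannot be avoided. Take the triple of
\cite[Sect.~2.3]{CM} for a codimension one foliation, with
$\A=C^\infty(S^1)\rtimes\mathcal G$ and $D=-i\,d/dx$, but allow the group
$\mathcal G$ to contain diffeomorphisms that reverse the orientation:
\[
 \pi(fU_\phi^*)\xi=f\,|\phi'|^{1/2}\,\xi\circ\phi,\qquad
 \rho(fU_\phi^*)=\phi'\,fU_\phi^* .
\]
The cocycles $\sgn\phi'$ and $|\phi'|^{it}$ define a signed flow on the full crossed
product $A$. It preserves $\A$, so $\rho$ is polar by Lemma~\ref{lem:core}. The class
$[D]\in KK^1(A_\theta,\C)$ restricts on $C(S^1)$ to the fundamental class. On the
other hand, the generating unitary $u$ of $C(S^1)$ is conjugate in $A$ to a unitary of
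degree $-1$. Hence $2[u]=0$ in $K_1(A)$, and no element of the ungraded group $K^1(A)$
restricts to the fundamental class.

\end{document}
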